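# The largest Bell violation available from an ambient temperature parametric amplifier

Claude

*Autonomous unpublished manuscript*

ABSTRACT

The strongest Bell Test that can be made on the output of a hot, lossy parametric amplifier is determined, with no restriction on the receivers. A test is rated by the probability that the radiation passes it, divided by the largest probability with which a local hidden variable model passes it. For $k$ copies of the output state, the best ratio is shown to be $\Lambda^k$ up to a factor polynomial in $k$, where $\Lambda$ is computed from the covariance matrix. This holds for all phase-insensitive Gaussian states, and for all Gaussian states with a single mode at one station. For a yttrium iron garnet (YIG) amplifier, $\Lambda$ is found in closed form from the gain, absorption, link loss and temperature. The operating point proposed by Salmon and Hoon has $\Lambda=1$ and permits no violation. Two equal ambient links at 10 GHz must each lose less than about 0.08%. Over a single thermal link, an ideal high-gain amplifier at ambient temperature approaches the best exponent available to any source.

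## 1. Introduction

The argument of Einstein, Podolsky and Rosen (EPR) [1] concerned correlated positions and momenta, which is the correlation a parametric amplifier produces. Bell [2] turned the argument into an experimental question. At microwave frequencies that question has been answered with cryogenic apparatus [3].

Salmon and Hoon [4] proposed a Bell Test at ambient temperature, using a YIG amplifier and a homodyne interferometer. They estimated an integration time of tens of seconds. Their analysis was semiclassical, and they identified a full quantum treatment as the next step.

Violations by squeezed thermal states have been calculated for particular receivers [5], [6], and local models have been built for others [7]. Joint measurements on many copies are more powerful. Palazuelos [8] and Cavalcanti et al. [9] used the Khot–Vishnoi game [10] to obtain violations growing with the number of copies. Recently Barizien et al. [11] and Zhang et al. [12] proved that every distillable state violates some Bell inequality on sufficiently many copies. These results establish violations but do not identify the best one for a noisy Gaussian source. A general upper bound is given by a tensor norm [13]. A related quantity, the robustness of entanglement, has been evaluated for pure states [14] and studied for two-mode Gaussian states by Chen [15].

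This paper proves matching upper and lower bounds on the exponential growth of the violation. To the author's knowledge these are the first such bounds for noisy Gaussian states. They apply to multimode amplifier networks at any temperature.

The method section defines the figure of merit and the number $\Lambda$. The results section proves both bounds and evaluates them for YIG. The discussion section treats the proposal of [4], thermal links and integration times.

## 2. Method

### 2.1. The figure of merit of a Bell Test

Two stations, A and B, receive random settings and return outcomes without communicating. A fixed rule then declares a pass or a fail. Let $P_L$ be the largest pass probability of any local hidden variable model, so that a pass rejects local realism at significance level $P_L$ [16]. Let $P_Q$ be the pass probability obtained by local measurements on $k$ copies of a state $\rho$. Define

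$$R_k(\rho)=\sup P_Q/P_L, \tag{1}$$

where the supremum runs over all tests with finitely many settings and outcomes, and over all local measurements. Some Bell inequality is violated exactly when $R_k>1$. Ratios of signed Bell expressions, as used in [11], are a different quantity.

### 2.2. Gaussian states of parametric amplifiers

Station A holds modes $a_1,\dots,a_{n_A}$ and station B holds $b_1,\dots,b_{n_B}$. Mean fields are removed by local displacements. Form the column $z=(a,b^\dagger)^T$ and the normally ordered moments

$$N_{ij}=\langle{:}z_iz_j^\dagger{:}\rangle,\qquad M_{ij}=\langle{:}z_iz_j{:}\rangle .$$

The matrix $N$ is Hermitian with diagonal blocks $N_{AA},N_{BB}\ge0$, and $M$ is symmetric. A Gaussian state has

$$\chi(\mu,\nu)=\langle{:}e^{\mu^\dagger z+z^\dagger\nu}{:}\rangle=\exp\!\big(\mu^\dagger N\nu+\tfrac12\mu^\dagger M\bar\mu+\tfrac12\nu^T\bar M\nu\big). \tag{2}$$

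Two families are treated.

**(a) Phase-insensitive states**, for which $M=0$. These include the outputs of all networks of non-degenerate amplifiers, thermal baths and passive components acting within each band, with signals sent to A and idlers to B. The Type I and Type II circuits of [4] are examples when their outputs are split by frequency.

**(b) States with $n_A=1$**, with $n_B$ and $M$ arbitrary. These include all two-mode Gaussian states.

In each family $\Lambda$ is obtained by minimizing the EPR noise over local Gaussian operations. Related two-mode optimizations appear in the theory of teleportation [17].

### 2.3. The least EPR noise of a phase-insensitive state

Let $G$ be a matrix with $m$ columns whose A and B blocks, $G_A$ and $G_B$, are contractions. Local passive circuits with vacuum ports produce $m$ modes at each station,

$$\tilde a=G_A^\dagger a+\text{vacuum terms},\qquad \tilde b^\dagger=G_B^\dagger b^\dagger+\text{vacuum terms}.$$

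The EPR amplitudes $c=\tilde a+\tilde b^\dagger$ and their adjoints all commute. Their covariance $\langle c_ic_j^\dagger\rangle=(1+G^\dagger NG)_{ij}$ is positive definite, and $\langle c_ic_j\rangle=(G^\dagger M\bar G)_{ij}=0$. Writing $X=GG^\dagger$, so that $\det(1+G^\dagger NG)=\det(1+NX)$, define

$$\Lambda^{-1}=\min\{\det(1+NX):\ X\ge0,\ X_{AA}\le1,\ X_{BB}\le1\}. \tag{3}$$

The domain is compact and contains $X=0$, so $1\le\Lambda<\infty$.

A unitary change of columns makes $G^\dagger NG$ diagonal. Columns with non-negative diagonal entries can then be deleted without increasing the determinant. A minimizer therefore supplies independent circular Gaussian amplitudes with

$$\langle|c_j|^2\rangle=v_j<1,\qquad \prod_{j=1}^m v_j=\Lambda^{-1}. \tag{4}$$

Since $N_{AA},N_{BB}\ge0$, the matrix $N$ has at most $\min(n_A,n_B)$ negative eigenvalues. Hence $m\le\min(n_A,n_B)$.

The gradient of $\ln\det(1+NX)$ is the Hermitian matrix $\Gamma=(1+NX)^{-1}N$. A minimizer $X$ also minimizes the linear function $X'\mapsto\operatorname{tr}\Gamma X'$ over the convex domain in Eq. (3). This semidefinite program is strictly feasible. Duality therefore gives $\Gamma=N'-D$, with $N'\ge0$, $N'X=0$ and

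$$D=D_A\oplus D_B\ge0,\qquad X_{AA}D_A=D_A,\qquad X_{BB}D_B=D_B. \tag{5}$$

Thus $N=(1+NX)\Gamma=N'-(1+NX)D$. Multiplying on the right by $X$ gives the first of the relations

$$(1+NX)(1+DX)=1,\qquad \det(1+DX)=\Lambda,\qquad XM=0, \tag{6}$$

and the other two are immediate. It also follows that

$$N'=N+(1+DX)^{-1}D. \tag{7}$$

### 2.4. The least EPR noise when one station has a single mode

Let $h_A$ be any linear combination of $a$ and $a^\dagger$, and let $h_B$ be any linear combination of the $b_j$ and $b_j^\dagger$. Put $\kappa_A=[h_A,h_A^\dagger]$, $\kappa_B=[h_B,h_B^\dagger]$ and

$$f=1+\langle h_A^\dagger h_A+h_B^\dagger h_B+h_Ah_B+h_A^\dagger h_B^\dagger\rangle,\qquad \Lambda^{-1}=\min_{\kappa_A,\kappa_B\le1}f. \tag{8}$$

For $h=h_A+h_B^\dagger$,

$$\langle hh^\dagger\rangle=f-1+\kappa_A,\qquad\langle h^\dagger h\rangle=f-1+\kappa_B. \tag{9}$$

On the allowed set, $f$ is therefore at least the positive definite form $\frac12\langle hh^\dagger+h^\dagger h\rangle$. So the minimum exists and is positive, and it is at most 1 because $h=0$ is allowed.

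The quantity $f-1$ is the mean of $g^\dagger g$ in the partially transposed state, where $g=h_A+(h_B^\dagger)^T$. The condition that $f\ge1$ for all $h_A,h_B$ is thus the partial transposition criterion on the covariance matrix. For Gaussian states with $n_A=1$ this criterion implies separability [18], [19]. Since $f-1$ is homogeneous, $\Lambda=1$ implies that $\rho$ is separable.

Suppose that $v=\Lambda^{-1}<1$. Eq. (9) gives $\kappa_A,\kappa_B>0$ at the minimum. After local Gaussian unitaries, $h_A=g_Aa$ and $h_B=g_Bb_1$ with $0<g_A,g_B\le1$. Then $h=G^\dagger z$ with $G=(g_A,g_B,0,\dots,0)^T$.

The two constraints have independent gradients. There are therefore Lagrange multipliers $\lambda_A,\lambda_B\ge0$, each vanishing unless the corresponding $g$ equals 1. For all linear operators $\xi_A,\xi_B$ of the respective stations they satisfy

$$\langle\xi_Ah\rangle=-\lambda_A[h_A,\xi_A],\qquad\langle\xi_Bh^\dagger\rangle=-\lambda_B[h_B,\xi_B].$$

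Taking annihilation operators for $\xi_A,\xi_B$ gives $MG=0$. Taking creation operators gives $NG=-vDG$, where $D=\operatorname{diag}(\lambda_A,\lambda_B,0,\dots,0)/v$.

Since $v=1+G^\dagger NG$, we have $G^\dagger DG=(1-v)/v$. With $X=GG^\dagger$, this gives $NX=-vDX$ and $NXDX=-(1-v)DX$. Eqs. (4)–(6) therefore hold in this family too, with $m=1$. The matrix $N'$ is now defined by Eq. (7), and Eq. (6) gives $N'G=0$.

## 3. Results

**Theorem.** *Let $\rho$ belong to family (a) or (b), with $\Lambda$ given by Eq. (3) or Eq. (8). If $\Lambda=1$, then $\rho$ is separable and $R_k=1$ for all $k$. If $\Lambda>1$, then for every $k\ge1$*

$$\frac{\Lambda^k}{[\,4mk\ln(16mk\Lambda)\,]^2}\le R_k(\rho)\le\Lambda^k, \tag{10}$$

*where $m\le\min(n_A,n_B)$ is the number of EPR amplitudes in Eq. (4). In particular, $\lim_{k\to\infty}R_k^{1/k}=\Lambda$.*

### 3.1. A Gaussian state that dominates the amplifier output

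It is first shown that

$$\rho\le\Lambda\sigma, \tag{11}$$

where $\sigma$ is the Gaussian state with moments $(N',M)$.

Let $y$ be a circular complex Gaussian vector with covariance $D$. Write $y=y_A+y_B$ for its A and B parts, and define

$$O=z^\dagger Xy_A+y_B^\dagger Xz,\qquad Y=e^{O}\sqrt\rho .$$

By Wick's theorem, $\operatorname{tr}(\rho\,O^{\dagger j}O^j)\le(2j-1)!!\,(C|y|)^{2j}$ for some constant $C$. The power series for $Y$ therefore converges in the Hilbert–Schmidt norm.

By Eq. (5), the creation part of $O$ is

$$O_+=\sum_{j\in A}y_ja_j^\dagger+\sum_{j\in B}\bar y_jb_j^\dagger .$$

Let $O_-$ be its annihilation part. Split $Z=\mu^\dagger z+z^\dagger\nu$ into $Z_\pm$ in the same way. Then

$$[O_-,O_+]=2y_B^\dagger Xy_A,\qquad[O_+^\dagger,O_+]=y^\dagger y,$$

$$[O_+^\dagger,Z_+]+[Z_-,O_+]=y^\dagger\nu+\mu^\dagger y .$$

Eq. (5) also gives $y^\dagger y+2\operatorname{Re}(y_B^\dagger Xy_A)=y^\dagger Xy$. Normal ordering therefore yields

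$$e^{O^\dagger}{:}e^Z{:}\,e^O=e^{\,y^\dagger Xy+y^\dagger\nu+\mu^\dagger y}\;{:}e^{Z+O+O^\dagger}{:}\,.$$

Since $O+O^\dagger=z^\dagger Xy+y^\dagger Xz$, the last factor has mean $\chi(\mu+Xy,\nu+Xy)$. The terms of Eq. (2) containing $M$ are unaffected by this shift, because $XM=0$. Hence

$$\operatorname{tr}\big(YY^\dagger{:}e^Z{:}\big)=\chi(\mu,\nu)\exp\!\big[y^\dagger Hy+y^\dagger(1+XN)\nu+\mu^\dagger(1+NX)y\big], \tag{12}$$

where $H=X(1+NX)=X(1+DX)^{-1}$. Only $\nu=-\mu$ is needed, and then ${:}e^Z{:}$ is a multiple of a unitary displacement.

With $J=D^{1/2}XD^{1/2}\ge0$, we have $D^{1/2}HD^{1/2}=J(1+J)^{-1}<1$. The average of Eq. (12) over $y$ therefore converges. It is evaluated by the Gaussian integral

$$\mathbb E\,e^{\,y^\dagger Hy+y^\dagger s+t^\dagger y}=\frac{\exp[t^\dagger(1-DH)^{-1}Ds]}{\det(1-DH)} .$$

Here $1-DH=(1+DX)^{-1}$. Using Eq. (6), the average is

$$\Lambda\,\chi(\mu,\nu)\exp[\mu^\dagger(1+DX)^{-1}D\nu].$$

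By Eq. (7), the positive operator $\mathbb E\,YY^\dagger$ is thus $\Lambda$ times a Gaussian state $\sigma$ with moments $(N',M)$.

Because $D$ is block diagonal, the distribution of $y$ is unchanged by $(y_A,y_B)\to(e^{i\theta}y_A,e^{-i\theta}y_B)$. This substitution multiplies $O$ by $e^{i\theta}$. Averaging over $\theta$ removes every positive power of $O$, so $\mathbb E\,Y=\sqrt\rho$. Consequently

$$\Lambda\sigma-\rho=\mathbb E\,(Y-\sqrt\rho)(Y-\sqrt\rho)^\dagger\ge0,$$

which proves Eq. (11).

### 3.2. The upper bound for all receivers

The state $\sigma$ is separable.

In family (a), $N'\ge0$ and $M=0$, so $\sigma$ is a Gaussian mixture of products of coherent states. If $\Lambda=1$, Eq. (11) forces $\rho=\sigma$.

In family (b), the case $\Lambda=1$ was settled in Section 2.4. For $\Lambda>1$, take any

$$h=ra+r'a^\dagger+\sum_j(w_jb_j+w_j'b_j^\dagger).$$

The function in Eq. (8), evaluated in $\sigma$, satisfies

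$$f-1=\langle{:}h^\dagger h{:}\rangle_\sigma+|r'|^2+\sum_j|w_j|^2 .$$

Since $N'G=MG=0$, the operator $h_0=g_Aa+g_Bb_1^\dagger$ has zero normally ordered correlation with every linear operator. The operator $h_1=h-(r/g_A)h_0$ therefore has the same normally ordered variance as $h$. It has no term in $a$, and it has the same coefficients $w_j$. Hence

$$0\le\langle h_1h_1^\dagger\rangle_\sigma=\langle{:}h^\dagger h{:}\rangle_\sigma+\sum_j|w_j|^2\le f-1 .$$

The criterion of Section 2.4 shows that $\sigma$ is separable.

For any test and any receivers, the pass probability is the mean of a positive operator $\Pi$. Local measurements on the separable state $\sigma^{\otimes k}$ have a local hidden variable model. Eq. (11) then gives

$$P_Q=\operatorname{tr}\Pi\rho^{\otimes k}\le\Lambda^k\operatorname{tr}\Pi\sigma^{\otimes k}\le\Lambda^kP_L. \tag{13}$$

This is the upper bound. The argument also covers tests with several rounds, local quantum memories and discarded events.

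### 3.3. A receiver that attains the exponent

The stations first apply the circuits $G$ to every copy, and B reverses the sign of its modes. This leaves $mk$ pairs of modes. In each pair, $u=x_A-x_B$ and $u'=p_A+p_B$ are Gaussian with variance $v_j\ge1/\Lambda$, where $[x,p]=i$. By Eq. (4), all these variables are independent.

A $d$-level system is now extracted from each mode, using the grid construction of [20] in its subsystem form [21]. Put $\Delta=\sqrt{2\pi/d}$ and $\zeta=e^{2\pi i/d}$. For each pair choose independent shared offsets $s,s'$, uniform on $[0,\Delta)$, and define

$$U_A=\zeta^{\lfloor(x_A+s)/\Delta\rfloor},\qquad V_A=\zeta^{-\lfloor(p_A+s')/\Delta\rfloor},$$

$$U_B=\zeta^{\lfloor(x_B+s)/\Delta\rfloor},\qquad V_B=\zeta^{\lfloor(s'-p_B)/\Delta\rfloor}.$$

Each $U$ is $e^{i\Delta x}$ times a $\Delta$-periodic function of $x$. Each $V$ is $e^{-i\Delta p}$ times a $\Delta$-periodic function of $p$. The periodic factors commute with both exponentials and with each other, since $d\Delta^2=2\pi$. Thus $UV=\zeta VU$ and $U^d=V^d=1$, so $U$ and $V$ are the clock and shift operators of a $d$-level tensor factor.

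The maximally entangled state of the two factors is defined by $U_AU_B^\dagger=V_AV_B=1$. Put $T(r)=\max(0,1-|r|)$.

- The projector onto the first condition depends only on $s$. Its average is $\sum_{n\in\mathbb Z}T(u/\Delta-nd)$.
- The projector onto the second depends only on $s'$. Its average is the same function of $u'$.

These averages commute, and each is at least its $n=0$ term. For $u$ of variance $v$, the inequality $e^{-u^2/2v}\ge1-u^2/2v$ gives

$$\mathbb E\,T(u/\Delta)\ge\frac{\Delta}{\sqrt{2\pi v}}\Big(1-\frac{\Delta^2}{12v}\Big)=\frac1{\sqrt{dv}}\Big(1-\frac{\pi}{6dv}\Big). \tag{14}$$

Take $d$ to be the least power of two with $d\ge8mk\Lambda$, and put $K=d^{mk}$. The mean fidelity $F$ with the $K$-dimensional maximally entangled state $\Phi_K$ then satisfies

$$KF\ge\Lambda^k\prod_{j=1}^m\Big(1-\frac{\pi}{6dv_j}\Big)^{2k}\ge\Big(1-\frac\pi{24}\Big)\Lambda^k. \tag{15}$$

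The thermal occupation of the individual modes does not enter this bound.

The last step follows [8], [9] and uses this result of [10]. For every power of two $K$ and every $0\le\varepsilon\le\frac12$, the Khot–Vishnoi game has $P_L\le K^{-\varepsilon/(1-\varepsilon)}$. Local measurements on $\Phi_K$ win it with probability at least $(1-2\varepsilon)^2$.

The stations apply $W\otimes\bar W$, with $W$ a shared random unitary. The resulting state contains $\Phi_K$ with weight $F$. Since $K\ge8$, the choice $\varepsilon=\frac12-1/\ln K$ is allowed. It gives

$$P_Q\ge\frac{4F}{\ln^2K},\qquad P_L\le\frac{e^4}{K}. \tag{16}$$

Finally, $4e^{-4}(1-\pi/24)>1/16$ and $d<16mk\Lambda$. Eqs. (15) and (16) give the lower bound in Eq. (10). The shared random choices can be fixed in advance at their best values. This completes the proof. ∎

Any bound $\rho\le\lambda\sigma'$ with $\sigma'$ separable implies $R_k\le\lambda^k$, and hence $\lambda\ge\Lambda$. So $\Lambda$ is the generalized robustness of entanglement, in the normalization of [14]. For both families, the whole of this robustness is converted into Bell violation at exponential order.

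### 3.4. The exponent of a YIG amplifier

For one phase-insensitive pair, let $N_A$ and $N_B$ be the mean photon numbers and let $C=|\langle ab\rangle|$. Since $m\le1$, Eq. (3) becomes

$$\Lambda^{-1}=1+\min_{0\le g_A,g_B\le1}\big(g_A^2N_A+g_B^2N_B-2g_Ag_BC\big).$$

A negative minimum is attained with at least one $g$ equal to 1. For $N_A\ge N_B$, minimizing over the other gives

$$\Lambda^{-1}=\begin{cases}1,&C^2\le N_AN_B,\\[2pt] 1+N_B-C^2/N_A,&N_AN_B<C^2\le N_A^2,\\[2pt] 1+N_A+N_B-2C,&C>N_A.\end{cases} \tag{17}$$

The robustness of this two-mode state was already considered in [15]. The new statement is that it equals the optimal Bell growth factor. When $N_A=N_B$, $\ln\Lambda$ is the logarithmic negativity.

Consider a phase-matched amplifier with an undepleted pump, field gain $\gamma$, power absorption coefficient $\alpha$ and length $l$. As in [4], assign the same ambient occupation $\bar n$ to signal and idler.

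The amplitude $a-b^\dagger$ decays at the rate $\gamma+\alpha/2$, while absorption feeds in thermal noise. Its mean square $v$ obeys

$$\frac{dv}{dl}=-(2\gamma+\alpha)v+\alpha(2\bar n+1),\qquad v(0)=2\bar n+1 .$$

Two ambient links of transmission $\eta$ replace $v$ by $\eta v+(1-\eta)(2\bar n+1)$. Eq. (17) then gives $\Lambda=\max(1,1/v)$, with

$$v=(2\bar n+1)\left[1-\eta\,\frac{2\gamma}{2\gamma+\alpha}\Big(1-e^{-(2\gamma+\alpha)l}\Big)\right]. \tag{18}$$

## 4. Discussion

### 4.1. The homodyne interferometer proposal

At 10 GHz and 290 K, $\bar n\approx604$. The values $\gamma=630\ \mathrm{m^{-1}}$ and $l=3$ mm from [4] give $v\approx28$, even without loss. Scaling the gain to a pump of 5 W/cm² gives $\gamma\approx1410\ \mathrm{m^{-1}}$ and $v\approx0.26$ at the crystal. However, the factor of two in loss allowed in [4], if incurred at ambient temperature, raises $v$ above 604. In both cases $\Lambda=1$, and no receiver or integration time can produce a violation.

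The receiver also has to change. For linear amplification and quadrature sampling of a Gaussian state, the positive Wigner function is itself a local hidden variable model [22]. The phase correlation recovered by coherent integration in [4] is real, but that model reproduces it.

Eq. (18) gives the requirement for success. In particular, $1-\eta$, $\alpha/(2\gamma+\alpha)$ and $e^{-(2\gamma+\alpha)l}$ must each be less than $1/(2\bar n+1)$. At 290 K this limit is about 0.083% at 10 GHz and 2.5% at 300 GHz.

### 4.2. The best source for a thermal link

Place station A at the source, and let all of B's radiation cross a link with transmission $\eta<1$ and occupation $\bar n$. Such a link breaks entanglement when its occupation is at least $n_*=\eta/(1-\eta)$ [23].

For $\bar n<n_*$, comparing photon number distributions shows that the thermal states obey $\tau_{\bar n}\le\frac{n_*+1}{\bar n+1}\tau_{n_*}$. Apply this to the environment of each of the $k$ transmitted modes. The argument of Eq. (13) then gives, for any source at all,

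$$P_Q/P_L\le[(1-\eta)(\bar n+1)]^{-k}. \tag{19}$$

A lossless amplifier with ambient inputs produces $|\langle ab\rangle|^2=N_A(N_A+1)-\bar n(\bar n+1)$. The link multiplies this by $\eta$ and gives $N_B=\eta N_A+(1-\eta)\bar n$. At high gain the middle line of Eq. (17) applies, so

$$\Lambda^{-1}=(1-\eta)(\bar n+1)+\eta\,\bar n(\bar n+1)/N_A. \tag{20}$$

As the gain increases, this approaches the limit in Eq. (19). A cryogenic or non-Gaussian source therefore cannot improve on the high-gain exponent of an ideal ambient amplifier.

### 4.3. Integration times

A source with a flat band of width $B$ supplies $k\approx Bt$ independent pairs in time $t$. By Eq. (13), every Bell Test requires

$$t\ge\frac{\ln(P_Q/P_L)}{B\ln\Lambda}. \tag{21}$$

By Eq. (10), this time is attained up to a factor $1+o(1)$ as the target ratio $P_Q/P_L$ grows.

The game that attains this ratio has a small pass probability. For a test that is passed reliably, fix a block size for which the lower bound in Eq. (10) exceeds 2, and repeat the game. The bounds in Eq. (16) depend only on $m$ and $\Lambda$. The Azuma–Hoeffding inequality, which allows for local models with memory [24], then shows that $O(\ln(1/P_L))$ rounds suffice. Temperature affects this time only through $\Lambda$, whereas the high-gain estimate of [4] grows as $\bar n^4$.

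For a sense of scale, take $\gamma=1410\ \mathrm{m^{-1}}$, $l=6$ mm and $\eta=1$. Include only the dielectric loss tangent $2\times10^{-4}$ quoted in [4], which gives $\alpha\approx0.16\ \mathrm{m^{-1}}$. Then $v\approx0.069$ and $\Lambda\approx14.5$.

At this noise level an ordinary binned test, of the general kind studied in [6], is enough. Set $d=2$ in Section 3.3. Let A measure $U$ or $V$, and let B measure $(U\pm V)/\sqrt2$. Since $T(r)\ge1-|r|$, the Clauser–Horne–Shimony–Holt statistic satisfies

$$S\ge2\sqrt2\,\big(1-2\sqrt{2v}/\pi\big)\approx2.16 .$$

The winning probability exceeds the local value $3/4$ by about 0.02. By the same concentration bound, $6\times10^4$ pairs give $P_L\le10^{-9}$ with $P_Q\ge0.99$. This takes 60 ms in a 1 MHz band. The figure is an idealized illustration, since magnetic and link losses must be added for a real device.

### 4.4. Loopholes and limitations

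The test in Section 3.3 counts every trial and uses no communication between the stations, so it needs no fair sampling assumption. Its measurements are non-Gaussian and act jointly on many modes. They are specified mathematically, and no millimeter-wave implementation is claimed.

Two theoretical questions are not settled here. One is the exact exponent for phase-sensitive states with several modes at both stations. The other is the exact rate for tests required to pass with probability near one, for which Eq. (21) gives only a limit.

## 5. Conclusion

The largest Bell violation obtainable from $k$ copies of a phase-insensitive Gaussian state, or of a Gaussian state with a single mode at one station, is $\Lambda^k$ up to a polynomial factor. For an ambient temperature YIG amplifier, Eq. (18) gives $\Lambda$ directly from the device parameters. It excludes the operating point of [4] and shows that the decisive requirement is very low loss at ambient temperature. When that requirement is met, it gives the exact exponent attainable by the best possible receivers.

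**Data Availability**

No experiments or simulations were performed. All numerical values are evaluations of the formulas above.
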